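\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{{\rm d}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ob}{\overline{b}}
\newcommand{\oc}{\overline{c}}

\title{Hankel Determinants for a Hermite Weight with a Varying Jump:\\
Asymptotics without Riemann--Hilbert Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Charlier and Dea\~no found the large $n$ behaviour of the Hankel determinants of a
Gaussian weight with a root singularity and an exponentially varying jump, by means of
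two Riemann--Hilbert steepest descent analyses. We give a short and elementary proof of
their two theorems, for all values of the parameters and with the same error terms. When
the weight is supported on a half-line, the expansion is read off from a discrete
Painlev\'e~I equation, which needs to be solved only to first order. The two regimes of
the transition follow from Cauchy's integral formula and from the positivity of the
logarithmic energy.

\medskip\noindent
\emph{2020 Mathematics Subject Classification:} 42C05; 15B52; 41A60; 33E17
\end{abstract}

\section{Introduction and motivation}

For $v\in\R$, $s\in[0,1]$ and $\alpha>-1$, let
\begin{gather*}
H_n(v,s,\alpha)=\det\left(\int_\R x^{j+k}w(x)\,\dd x\right)_{j,k=0}^{n-1},\qquad
w(x)=|x-v|^\alpha e^{-x^2}\times\begin{cases}s,&x<v,\\ 1,&x>v.\end{cases}
\end{gather*}
Heine's formula turns this determinant into the partition function of a log-gas:
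\begin{gather}\label{Heine}
H_n(v,s,\alpha)=\frac1{n!}\int_{\R^n}\Delta(x)^2\prod_{i=1}^n w(x_i)\,\dd x_i,
\qquad \Delta(x)=\prod_{i<j}(x_j-x_i).
\end{gather}
For $s=1$ the particles are the eigenvalues of the generalised Gaussian unitary ensemble.
If each of them is deleted independently with probability $s$, then
$H_n(v,s,\alpha)/H_n(v,1,\alpha)$ is the probability that no survivor lies to the left
of $v$. Up to elementary factors, $H_n$ is also a tau function of the Painlev\'e~IV
equation \cite{CD,CJ}.

We are concerned with the scaling $v=\sqrt{2n}\,t$. For fixed $s>0$ and $|t|<1$, the
asymptotics are of Fisher--Hartwig type \cite{Krasovsky,IK,Charlier}. For $s=0$ there is
a hard wall at $v$, and the case $t=0$ was treated by Dea\~no and Simm \cite{DS}.
Charlier and Dea\~no \cite{CD} obtained the expansion for $s=0$ and every $t>-1$. They
also showed that for $s=e^{-\lambda n}$ the behaviour changes at an explicit value
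$\lambda=\lambda_c(t)$. Transitions of this kind had been found for the sine kernel in
\cite{BDIK} and for Toeplitz determinants in \cite{CC1,CC2}. The proof in \cite{CD}
consists of one Deift--Zhou analysis for $\lambda\ge\lambda_c(t)$, with Airy and modified
Bessel parametrices, and a second one for $\lambda<\lambda_c(t)$, with theta functions on
a curve of genus one.

Parts of the case $s=0$ can be reached in other ways. For $\alpha=0$, the leading term
appears in the work of Dean and Majumdar \cite{DM}, and the corrections were computed
from loop equations in \cite{BEMN}; the existence of the expansion is a theorem of Borot
and Guionnet \cite{BG}. General Laguerre-type weights, with any $\alpha>-1$, are covered
by the Riemann--Hilbert analysis of Charlier and Gharakhloo \cite{CG}, with error
$\bigO(n^{-1}\log n)$.

Our aim is to prove both theorems of \cite{CD} without any of this machinery. Besides
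\eqref{Heine} and the basic properties of orthogonal polynomials \cite{Szego}, the only
result that we quote is the positivity of the logarithmic energy
(Lemma~\ref{lem:energy}). The proof rests on three observations.
\begin{itemize}\itemsep=0pt
\item[(i)] For $s=0$, the substitution $x=t+y^2$ leads to an even quartic weight, whose
recurrence coefficients obey a scalar string equation. Positivity forces these
coefficients to converge, and the equation is then a contraction, for every $t>-1$.
\item[(ii)] The derivative $\partial_t\log H_n$ is a cubic polynomial in two recurrence
coefficients, and its leading part is stationary at their limit. Two terms of the
coefficients therefore give three terms of the determinant.
\item[(iii)] The effect of a small $s$ is bounded by a trace which involves only the
polynomials for $s=0$, and Cauchy's formula estimates this trace without the loss of any
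power of $n$.
\end{itemize}

The individual tools are classical. The string equation and the $\liminf$--$\limsup$
argument in (i) are those of Freud \cite{Freud}. Positive solutions of such equations and
their expansions were studied in \cite{LQ,MN,BMN,ANSV}, and recently by Clarkson, Fradi
and Jordaan \cite{CFJ}, whose weight is ours with a fixed quadratic coefficient. That
coefficient then drops out of the limiting equation, whereas in our scaling it survives
and produces the threshold $t=-1$. For varying weights, string equations have been used
to obtain expansions once the leading behaviour is known from potential theory or from a
Riemann--Hilbert problem, see \cite{APS,Shcherbina,BI}. The cubic in (ii) is a form of the
Painlev\'e~IV Hamiltonian \cite{Okamoto}; for related identities see \cite{CJ,MC}. The
estimate in (iii) is an $L^2$ version of the weighted Bernstein--Walsh inequality
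\cite{ST}, in the spirit of Szeg\H{o}'s theory; compare also \cite{BGNW}. For
$\lambda\le\lambda_c(t)$ we use the standard energy method for log-gases
\cite{BAG,Johansson}. The formulas for the equilibrium measures are taken from \cite{CD},
and are verified below.

\section{Main results}

Throughout the paper $\alpha>-1$ is fixed and $r=r(t)=\sqrt{3+t^2}$. The next two
statements are Theorems~2.1 and~2.2 of \cite{CD}.

\begin{Theorem}\label{Th1}
As $n\to\infty$, uniformly for $t$ in compact subsets of $(-1,\infty)$,
\begin{gather*}
\log\frac{H_n(\sqrt{2n}\,t,0,\alpha)}{H_n(0,0,\alpha)}
=C_1(t)n^2+C_2(t,\alpha)n+C_3(t,\alpha)+\bigO\big(n^{-1}\big),
\end{gather*}
where
\begin{align*}
C_1(t)&=-\frac{2t^3}{27}(r-t)-\frac43t^2-\frac59tr-\log\frac{t+r}{\sqrt3},\\
C_2(t,\alpha)&=\frac{\alpha t}{3}(t-r)-\alpha\log\frac{t+r}{\sqrt3},\\
C_3(t,\alpha)&=\frac{1-3\alpha^2}{6}\log\frac{t+r}{\sqrt3}-\frac1{48}\log\frac{r^2}{3}
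-\frac{1-4\alpha^2}{16}\log\frac{3+5t^2+4tr}{3}.
\end{align*}
\end{Theorem}

The two regimes for $s=e^{-\lambda n}$ are separated by
\begin{gather}\label{lambdac}
\lambda_c(t)=\frac{2t}{\sqrt3}\sqrt{r^2+2tr}
+2\log\left(2+t^2+tr+\frac{r+t}{\sqrt3}\sqrt{r^2+2tr}\right).
\end{gather}

\begin{Theorem}\label{Th2}\leavevmode
\begin{itemize}\itemsep=0pt
\item[$(1)$] As $n\to\infty$, uniformly for $t$ in compact subsets of $(-1,\infty)$ and
for $\lambda\ge\lambda_c(t)$,
\begin{gather*}
\log\frac{H_n(\sqrt{2n}\,t,e^{-\lambda n},\alpha)}{H_n(\sqrt{2n}\,t,0,\alpha)}
=\bigO\big(n^{-1/2}e^{-n(\lambda-\lambda_c(t))}\big).
\end{gather*}
\item[$(2)$] Let $t\in(-1,1)$. For $0<\lambda<\lambda_c(t)$, the equations
\begin{gather}
a+b+c=t,\qquad a^2+b^2+c^2=2+t^2,\label{abc}\\
\lambda=4\int_b^t\sqrt{\frac{(c-x)(x-b)(x-a)}{t-x}}\,\dd x\label{abclambda}
\end{gather}
have exactly one solution with $a<b<t<c$. Put
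\begin{gather}\label{rho}
\rho(x)=\frac2\pi\sqrt{\frac{(c-x)(x-b)(x-a)}{x-t}},\qquad
\Omega(t,\lambda)=\int_a^b\rho(x)\,\dd x.
\end{gather}
Then, for each fixed $\lambda\in[0,\lambda_c(t)]$,
\begin{gather*}
\lim_{n\to\infty}\frac1{n^2}
\log\frac{H_n(\sqrt{2n}\,t,e^{-\lambda n},\alpha)}{H_n(\sqrt{2n}\,t,1,\alpha)}
=-\int_0^\lambda\Omega(t,\lambda')\,\dd\lambda'.
\end{gather*}
\end{itemize}
\end{Theorem}

\begin{Remark}
Part (1) is stated in \cite{CD} for $t\in(-1,1)$. The upper bound on $t$ plays no role in
its proof, so we have dropped it.
\end{Remark}

\subsection*{Outline}
Section~\ref{sec:OP} contains the string equation and a differential identity in $t$.
The string equation is solved asymptotically in Section~\ref{sec:string}. In
Section~\ref{sec:eq} we describe the equilibrium measures, which are needed only for
Theorem~\ref{Th2}. The theorems are proved in Section~\ref{sec:proofs}.

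\section{Orthogonal polynomials and a differential identity}\label{sec:OP}

Put $W(x)=|x-t|^\alpha e^{-2nx^2}$, and let $D_n(t,s)$ be the $n\times n$ Hankel
determinant of the weight which equals $sW$ on $(-\infty,t)$ and $W$ on $(t,\infty)$.
Rescaling the variables in \eqref{Heine} gives
\begin{gather*}
H_n\big(\sqrt{2n}\,t,s,\alpha\big)=(2n)^{n(n+\alpha)/2}D_n(t,s).
\end{gather*}
The prefactor cancels from every ratio in Theorems~\ref{Th1} and~\ref{Th2}, so we work
with $D_n$.

Let $\kappa=\alpha+\frac12$, and consider the even weight
\begin{gather*}
\omega(y)=|y|^{2\kappa}e^{-2n(y^2+t)^2},\qquad
\langle f\rangle=\int_\R f(y)\omega(y)\,\dd y .
\end{gather*}
Its monic orthogonal polynomials $P_k$ have the parity of $k$, and satisfy
\begin{gather}\label{rec}
yP_k=P_{k+1}+R_kP_{k-1},\qquad R_0=0,\qquad R_k=\frac{h_k}{h_{k-1}}>0\quad(k\ge1),
\qquad h_k=\langle P_k^2\rangle .
\end{gather}
The substitution $x=t+y^2$ turns $P_{2j}$ into the monic orthogonal polynomial of degree
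$j$ for $W$ on $(t,\infty)$, and it preserves the norm. Hence
$D_n(t,0)=h_0h_2\cdots h_{2n-2}$.

\begin{Lemma}\label{lem:identities}
For $k\ge1$ we have the string equation
\begin{gather}\label{string}
R_k(R_{k-1}+R_k+R_{k+1}+t)=\frac{k+\kappa-(-1)^k\kappa}{8n}.
\end{gather}
Moreover, with $\Phi(p,q)=t+p+q-4pq(p+q+t)$,
\begin{gather}\label{diffid}
\partial_t\log D_n(t,0)=-4n^2\,\Phi(R_{2n-1},R_{2n})-4n\alpha R_{2n}.
\end{gather}
\end{Lemma}

\begin{proof}
Since $2\kappa+1>0$, the function $y\omega(y)$ vanishes at the origin. Integrating
$(yf\omega)'$ over each half-line, we find for every polynomial $f$ that
\begin{gather}\label{parts}
\big\langle (yf)'+2\kappa f\big\rangle=8n\big\langle (y^4+ty^2)f\big\rangle .
\end{gather}
Take first $f=P_kP_{k-1}/y$. Then $\langle(yf)'\rangle=kh_{k-1}$, while
$\langle f\rangle$ equals $h_{k-1}$ for odd $k$ and $0$ for even $k$. By \eqref{rec}, the
right-hand side of \eqref{parts} is $8nh_k(R_{k-1}+R_k+R_{k+1}+t)$. This proves
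\eqref{string}.

Next let $\Sigma=R_1+\dots+R_{2n-1}$. The polynomial $\partial_tP_k$ has degree less than
$k$, so
$\partial_th_k=-4n\langle(y^2+t)P_k^2\rangle=-4nh_k(R_k+R_{k+1}+t)$. Summing
$\partial_t\log h_k$ over $k=0,2,\dots,2n-2$ gives
\begin{gather}\label{dt}
\partial_t\log D_n(t,0)=-4n(nt+\Sigma).
\end{gather}
By \eqref{rec} we have $P_{2n}=y^{2n}-\Sigma y^{2n-2}+\cdots$, and thus
$yP_{2n}'-2nP_{2n}=2\Sigma y^{2n-2}+\cdots$. For $f=P_{2n}P_{2n-2}$, the left-hand side
of \eqref{parts} is therefore $\langle yP_{2n}'P_{2n-2}\rangle=2\Sigma h_{2n-2}$.
Evaluating the right-hand side by \eqref{rec}, and writing $p=R_{2n-1}$, $q=R_{2n}$, we
obtain
\begin{gather*}
\Sigma=4npq\,(R_{2n-2}+p+q+R_{2n+1}+t).
\end{gather*}
The cases $k=2n-1$ and $k=2n$ of \eqref{string} read
$4np(R_{2n-2}+p+q+t)=n+\alpha$ and $4nq(p+q+R_{2n+1}+t)=n$. They yield
$\Sigma=np+(n+\alpha)q-4npq(p+q+t)$, and \eqref{dt} becomes \eqref{diffid}.
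\end{proof}

\section{Analysis of the string equation}\label{sec:string}

For $t>-1$, the numbers
\begin{gather*}
\beta=\frac{r-t}{6},\qquad d=\frac{r+2t}{3}
\end{gather*}
are positive, and they satisfy
\begin{gather}\label{rel}
\beta(3\beta+t)=\tfrac14,\qquad r=6\beta+t,\qquad d=2\beta+t,\qquad r-d=4\beta .
\end{gather}
We begin with the equation that \eqref{string} approaches when $k$ is close to $2n$.

\begin{Lemma}\label{lem:Freud}
Let $t>-1$. The only bounded sequence $(z_l)_{l\in\mathbb Z}$ of nonnegative numbers
such that $z_l(z_{l-1}+z_l+z_{l+1}+t)=\frac14$ for all $l$ is the constant sequence
$\beta$.
\end{Lemma}

\begin{proof}
Let $m=\inf z_l$ and $M=\sup z_l$. We have
$z_l(z_l+2m+t)\le\frac14\le z_l(z_l+2M+t)$ for every $l$, and hence
\begin{gather*}
M(M+2m+t)\le\tfrac14\le m(m+2M+t).
\end{gather*}
Comparing the outer terms gives $(M-m)(M+m+t)\le0$. If $M>m$, then $M+m\le-t<1$, and
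\begin{gather*}
\tfrac14\le m(m+2M+t)\le mM\le\tfrac14(M+m)^2<\tfrac14,
\end{gather*}
which is absurd. So the sequence is constant, and its value is the positive root $\beta$
of $z(3z+t)=\frac14$.
\end{proof}

\begin{Proposition}\label{prop:R}
For $j\in\{-1,0\}$, uniformly for $t$ in a compact set $T\subset(-1,\infty)$,
\begin{gather}\label{u}
R_{2n+j}=\beta+\frac{u_j}{n}+\bigO\big(n^{-2}\big),\qquad\text{where}\qquad
u_j=\frac{j+\kappa}{8r}-\frac{(-1)^j\kappa}{8d}.
\end{gather}
\end{Proposition}

\begin{proof}
Write $x_j=R_{2n+j}$. For $|j|\le n$, equation \eqref{string} reads
\begin{gather}\label{stringx}
x_j(x_{j-1}+x_j+x_{j+1}+t)=\frac14+\frac{j+\kappa-(-1)^j\kappa}{8n}.
\end{gather}
The left-hand side is at least $x_j(x_j-1)$, so these $x_j$ are bounded uniformly in $n$
and $t$. We claim that
\begin{gather}\label{apriori}
\sup_{t\in T}\ \max_{|j|\le\sqrt n}|x_j-\beta|\to0\qquad\text{as }n\to\infty .
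\end{gather}
If not, there are $n_i\to\infty$, $t_i\to t_*\in T$ and $|j_i|\le\sqrt{n_i}$ for which
$x_{j_i}$ stays away from $\beta(t_*)$. Along a diagonal subsequence, $x_{j_i+l}$ has a
limit $z_l$ for each $l\in\mathbb Z$. By \eqref{stringx} and Lemma~\ref{lem:Freud} we get
$z_0=\beta(t_*)$, a contradiction.

The linearisation of the left-hand side of \eqref{stringx} at $\beta$ is the operator
\begin{gather*}
(v_j)\mapsto\big(\beta v_{j-1}+(4\beta+t)v_j+\beta v_{j+1}\big).
\end{gather*}
By \eqref{rel}, it multiplies affine sequences by $r$ and the sequence $(-1)^j$ by $d$.
Define $u_j$ by \eqref{u} for all $j$. It follows that $\tilde x_j=\beta+u_j/n$ satisfies
\eqref{stringx} up to the quadratic term
$u_j(u_{j-1}+u_j+u_{j+1})/n^2$. Subtracting the two equations, we find for
$e_j=x_j-\tilde x_j$ that
\begin{gather*}
(x_{j-1}+x_j+x_{j+1}+t+\tilde x_j)\,e_j+\tilde x_j\,(e_{j-1}+e_{j+1})
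=\bigO\left(\frac{1+j^2}{n^2}\right).
\end{gather*}
Let $L=\lfloor\sqrt n\rfloor$. By \eqref{apriori}, the two coefficients on the left tend
to $2\beta+d$ and $\beta$, uniformly for $|j|<L$ and $t\in T$. Since $\min_Td>0$, there
are constants $\theta<1$ and $C$ such that, for large $n$, the numbers
$E_l=\max_{|j|\le l}|e_j|$ satisfy
\begin{gather*}
E_l\le\theta E_{l+1}+Cl^2n^{-2},\qquad 1\le l<L .
\end{gather*}
As $E_L$ is bounded, iteration gives
$E_1\le\theta^{L-1}E_L+Cn^{-2}\sum_{l\ge1}l^2\theta^{l-1}=\bigO(n^{-2})$.
\end{proof}

\begin{Remark}
The argument stops exactly where Theorem~\ref{Th1} does. At $t=-1$ we have $d=0$, and the
contraction is lost. For $t<-1$, Lemma~\ref{lem:Freud} fails: the two roots of
$z^2+tz+\frac14$, taken alternately, form a positive solution of period two.
\end{Remark}

\section{Equilibrium measure}\label{sec:eq}

The external field corresponding to $s=e^{-\lambda n}$ is
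$V_\lambda(x)=2x^2+\lambda\mathbf 1_{x<t}$. We use the following classical fact
\cite[Lemma~I.1.8]{ST}.

\begin{Lemma}\label{lem:energy}
Let $\nu$ be the difference of two compactly supported positive measures on $\C$ which
have the same finite mass and finite logarithmic energies. Then
$\iint\log|z-z'|\,\dd\nu(z)\dd\nu(z')\le0$, with equality only if $\nu=0$.
\end{Lemma}

Call a triple $(a,b,c)$ \emph{admissible} if it satisfies \eqref{abc} and
$a\le b\le t<c$. For such a triple, let $\Lambda\ge0$ be the right-hand side of
\eqref{abclambda}, and let $\mu$ be the measure on $\cS=[a,b]\cup[t,c]$ with the density
$\rho$ of \eqref{rho}. With principal branches, put
\begin{gather*}
Q(z)=\frac{\sqrt{z-a}\sqrt{z-b}\sqrt{z-c}}{\sqrt{z-t}},\qquad
g(z)=\int\log(z-y)\,\dd\mu(y),\qquad U(z)=\int\log|z-y|\,\dd\mu(y).
\end{gather*}
Since $\rho\in L^{3/2}$, H\"older's inequality shows that $U$ is continuous on $\C$. It
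is uniformly continuous, because its gradient is bounded near infinity. Finally, put
\begin{gather*}
\ell=2t^2-2U(t),\qquad \phi(x)=2U(x)+\ell-2x^2 .
\end{gather*}

\begin{Lemma}\label{lem:EL}
For an admissible triple, $\mu$ is a probability measure, $\phi'=-4Q$ on
$\R\setminus\cS$, and
\begin{gather}\label{EL}
2U+\ell\le V_\Lambda\quad\text{on }\R,\qquad 2U+\ell=V_\Lambda\quad\text{on }\cS .
\end{gather}
\end{Lemma}

\begin{proof}
The function $Q$ is analytic in $\C\setminus\cS$, with boundary values
$Q_\pm=\pm\frac{\pi i}2\rho$ on $\cS$. Expanding $\log(Q(z)/z)$ at infinity and using
\eqref{abc}, we find $Q(z)=z-\frac1{2z}+\bigO(z^{-2})$. Cauchy's formula then gives
\begin{gather*}
2z-2Q(z)=\int\frac{\dd\mu(y)}{z-y}=g'(z),
\end{gather*}
and the coefficient of $1/z$ shows that $\mu$ has mass one. It follows that
$\phi'=-4\operatorname{Re}Q_+$ on $\R\setminus\{t\}$. Thus $\phi$ is increasing on
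$(-\infty,a)$, constant on $[a,b]$, decreasing on $(b,t)$, constant on $[t,c]$, and
decreasing on $(c,\infty)$. Since $\phi(t)=0$ and $\phi(b)=4\int_b^tQ(x)\,\dd x=\Lambda$,
this is \eqref{EL}.
\end{proof}

\begin{Proposition}\label{prop:triples}
Let $\ob=-2\beta$ and $\oc=t+4\beta$.
\begin{itemize}\itemsep=0pt
\item[$(1)$] For $t>-1$, the triple $(\ob,\ob,\oc)$ is admissible, and
$\Lambda=\lambda_c(t)>0$.
\item[$(2)$] For $t\in(-1,1)$, the triple $(-1,t,1)$ is admissible, and $\Lambda=0$. For
each $\lambda\in(0,\lambda_c(t))$ there is exactly one admissible triple with $a<b<t$ and
$\Lambda=\lambda$.
\end{itemize}
\end{Proposition}

\begin{proof}
(1) The equations \eqref{abc} follow from \eqref{rel}, and $t-\ob=d>0$. Substituting
$y=t-x$ and using $\beta(d+\beta)=\frac14$, we get
\begin{align*}
\Lambda=4\int_0^d(d-y)\sqrt{\frac{y+4\beta}{y}}\,\dd y
&=\Big[(4d-4\beta-2y)\sqrt{y(y+4\beta)}+4\log\big(\sqrt y+\sqrt{y+4\beta}\big)\Big]_0^d\\
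&=2t\sqrt{rd}+2\log\frac{r+d+2\sqrt{rd}}{4\beta}.
\end{align*}
This is \eqref{lambdac}, because $3rd=r^2+2tr$, $\frac1{4\beta}=\frac{r+t}2$ and
$\frac12(r+d)(r+t)=2+t^2+tr$.

(2) The first assertion is immediate. For given $b$, the equations \eqref{abc} say that
$a$ and $c$ are the roots of
\begin{gather*}
X_b(x)=x^2-(t-b)x+b^2-tb-1 .
\end{gather*}
Let $b\in[\ob,t]$, which is a subset of $(-1,1)$. Then $X_b(t)=b^2-1<0$, so the roots are
real and $a<t<c$. The convex function $b\mapsto X_b(b)=3b^2-2tb-1$ vanishes at $\ob$ and
is negative at $t$. Hence $a<b$ for $b\in(\ob,t]$. We obtain a continuous path of
admissible triples from $(\ob,\ob,\oc)$ to $(-1,t,1)$. Along it, $\Lambda$ varies
continuously from $\lambda_c(t)$ to $0$, which proves existence.

Suppose that two admissible triples with $a<b<t$ have the same $\Lambda$, and mark the
objects attached to the second one with a tilde. By \eqref{EL}, the function
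$2(U-\tilde U)$ is at least $\tilde\ell-\ell$ on $\cS$, and at most $\tilde\ell-\ell$ on
$\tilde{\cS}$. Hence $\int(U-\tilde U)\,\dd(\mu-\tilde\mu)\ge0$, and
Lemma~\ref{lem:energy} gives $\mu=\tilde\mu$. The supports agree, and so do the triples.
\end{proof}

\section{Asymptotics for the Hankel determinant}\label{sec:proofs}

\subsection{Proof of Theorem \ref{Th1}}

By \eqref{rel}, the gradient of $\Phi$ vanishes at $(\beta,\beta)$, and more precisely
\begin{gather*}
\Phi(\beta+\xi,\beta+\zeta)=t+\beta+4\beta^3-r(\xi+\zeta)^2+d(\xi-\zeta)^2
-4\xi\zeta(\xi+\zeta).
\end{gather*}
Since there is no linear term, the errors $\bigO(n^{-2})$ in Proposition~\ref{prop:R}
change $\Phi$ only by $\bigO(n^{-3})$. The identity \eqref{diffid} therefore gives
\begin{gather}\label{dlog}
\partial_t\log D_n(t,0)=-4\big(t+\beta+4\beta^3\big)n^2-4\alpha\beta n+\Gamma
+\bigO\big(n^{-1}\big),
\end{gather}
uniformly on compact subsets of $(-1,\infty)$, where
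$\Gamma=4r(u_{-1}+u_0)^2-4d(u_{-1}-u_0)^2-4\alpha u_0$. From \eqref{u} and
$\frac1d-\frac1r=\frac{4\beta}{rd}$ we obtain
\begin{gather*}
u_{-1}+u_0=\frac{\alpha}{4r},\qquad u_{-1}-u_0=\frac{\alpha}{4d}+\frac{\beta}{2rd},\qquad
u_0=-\frac{(2\alpha+1)\beta}{4rd},\qquad\text{so}\qquad
\Gamma=\frac{\alpha^2\beta}{rd}-\frac{\beta^2}{r^2d}.
\end{gather*}
On the other hand, using $r'=t/r$ and $3+5t^2+4tr=(r+2t)^2$, we compute
\begin{align*}
\partial_tC_1&=-\frac8{27}\big(r^3-t^3+9t\big)=-4\big(t+\beta+4\beta^3\big),\\
\partial_tC_2&=-\frac{2\alpha}{3}(r-t)=-4\alpha\beta,\\
\partial_tC_3&=\frac{1-3\alpha^2}{6r}-\frac{t}{24r^2}
-\frac{(1-4\alpha^2)(2r+t)}{8r(r+2t)}
=\frac{\alpha^2(r-t)}{2r(r+2t)}-\frac{(r-t)^2}{12r^2(r+2t)}=\Gamma .
\end{align*}
All three $C_j$ vanish at $t=0$. Integrating \eqref{dlog} from $0$ to $t$ proves the
theorem.\qed

\subsection{Proof of Theorem \ref{Th2}(1)}

Let $t$ range over a compact set $T\subset(-1,\infty)$. Constants $C$ do not depend on
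$n$, $t$ or $s$. Let $p_0,\dots,p_{n-1}$ be the orthonormal polynomials for $W$ on
$(t,\infty)$, and put $K(x)=\sum_{j<n}p_j(x)^2$. Passing from the monomials to the basis
$(p_j)$, we see that
\begin{gather*}
\frac{D_n(t,s)}{D_n(t,0)}=\det(I+sG),\qquad
G=\left(\int_{-\infty}^tp_j(x)p_k(x)W(x)\,\dd x\right)_{j,k=0}^{n-1}.
\end{gather*}
The matrix $G$ is positive definite, and hence
\begin{gather}\label{trace}
0\le\log\frac{D_n(t,s)}{D_n(t,0)}\le s\operatorname{Tr}G
=s\int_{-\infty}^tK(x)W(x)\,\dd x .
\end{gather}
It remains to show that the last integral is $\bigO(n^{-1/2}e^{n\lambda_c(t)})$. In this
subsection $g$, $U$, $\ell$ and $\phi$ belong to the triple $(\ob,\ob,\oc)$, so that
$\mu$ is supported on $[t,\oc]$. From the explicit density, $\ell$ is bounded on $T$.

\begin{Lemma}\label{lem:Cauchy}
For each $\delta>0$ there is a constant $C$ such that $K(x)\le Ce^{n(2U(x)+\ell)}$ for
all $x\le t-\delta$.
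\end{Lemma}

\begin{proof}
The function $e^{g}$ extends analytically to $\C\setminus[t,\oc]$, has modulus $e^U$, and
behaves like $z$ at infinity. Fix an integer $m\ge0$ with $2m\ge\alpha$. Let $P$ be a
real polynomial of degree less than $n$ with $\int_t^\infty P^2W\,\dd y=1$. Then
\begin{gather*}
F(z)=(z-t)^mP(z)e^{-(n+m)g(z)}
\end{gather*}
is analytic in $\C\setminus[t,\oc]$ and vanishes at infinity, and $|F|$ extends
continuously to $\C$. For $y\in(t,\oc]$ we have $2U(y)=2y^2-\ell$ by \eqref{EL}, so that
\begin{gather*}
|F(y)|^2=(y-t)^{2m-\alpha}e^{m(\ell-2y^2)}\,e^{n\ell}P(y)^2W(y)\le Ce^{n\ell}P(y)^2W(y).
\end{gather*}
Apply Cauchy's formula outside a contour around $[t,\oc]$, take absolute values, and
shrink the contour to the interval. With the Cauchy--Schwarz inequality, this gives
\begin{gather*}
|F(x)|\le\frac1{\pi\delta}\int_t^{\oc}|F(y)|\,\dd y\le Ce^{n\ell/2},\qquad x\le t-\delta .
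\end{gather*}
For these $x$ we also have $e^{U(x)}\le\oc-x\le C(t-x)$. Hence
$P(x)^2\le Ce^{n(2U(x)+\ell)}$. Now take $P=K(x)^{-1/2}\sum_{j<n}p_j(x)p_j$, for which
$P(x)^2=K(x)$.
\end{proof}

By Lemma~\ref{lem:EL} and Proposition~\ref{prop:triples}(1), we have $\phi(t)=0$,
$\phi(\ob)=\lambda_c(t)$ and
\begin{gather*}
\phi'(x)=-4(x-\ob)\sqrt{\frac{\oc-x}{t-x}},\qquad x<t .
\end{gather*}
The square root is at least $1$, so $\phi(x)\le\lambda_c(t)-2(x-\ob)^2$ for $x\le t$.
The same formula gives $\phi(t-\delta)=\bigO(\sqrt\delta)$ as $\delta\to0$, uniformly on
$T$. Since $\min_T\lambda_c>0$, we can fix $\delta>0$ such that
\begin{gather}\label{delta}
\phi(t-\delta)+2(t-\delta)^2-2x^2\le\tfrac12\lambda_c(t)
\qquad\text{for }t\in T,\quad t-\delta\le x\le t .
\end{gather}
To the left of $t-\delta$, Lemma~\ref{lem:Cauchy} yields
\begin{gather*}
\int_{-\infty}^{t-\delta}K(x)W(x)\,\dd x
\le Ce^{n\lambda_c(t)}\int_{-\infty}^{t-\delta}|x-t|^\alpha e^{-2n(x-\ob)^2}\,\dd x
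\le Cn^{-1/2}e^{n\lambda_c(t)} .
\end{gather*}
All zeros of the $p_j$ lie in $(t,\infty)$, so $K$ is nonincreasing on $(-\infty,t]$. By
Lemma~\ref{lem:Cauchy} at the point $t-\delta$, and by \eqref{delta},
\begin{gather*}
\int_{t-\delta}^tK(x)W(x)\,\dd x\le K(t-\delta)\int_{t-\delta}^tW(x)\,\dd x
\le Ce^{n\lambda_c(t)/2}.
\end{gather*}
Inserting these two bounds in \eqref{trace}, with $s=e^{-\lambda n}$, completes the
proof.\qed

\subsection{Proof of Theorem \ref{Th2}(2)}

Fix $t\in(-1,1)$. The statement about \eqref{abc} and \eqref{abclambda} is
Proposition~\ref{prop:triples}(2). For $\lambda\in[0,\lambda_c(t)]$, let $\mu_\lambda$,
$\rho_\lambda$, $U_\lambda$ and $\ell_\lambda$ belong to the triple with
$\Lambda=\lambda$ given by that proposition, and write
$\Omega(\lambda)=\mu_\lambda((-\infty,t))$. In the interior of the interval, this agrees
with \eqref{rho}. Put
\begin{gather*}
E(\lambda)=\int(V_\lambda-U_\lambda)\,\dd\mu_\lambda
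=\ell_\lambda+\int U_\lambda\,\dd\mu_\lambda ,
\end{gather*}
where the second equality comes from \eqref{EL}. By Heine's formula,
\begin{gather*}
Z_n(\lambda):=n!\,D_n\big(t,e^{-\lambda n}\big)
=\int_{\R^n}\Delta(x)^2\prod_{i=1}^n|x_i-t|^\alpha e^{-nV_\lambda(x_i)}\,\dd x_i .
\end{gather*}

\emph{Lower bound.} For $\lambda'\in[0,\lambda_c(t)]$, Jensen's inequality for the
probability measure $\mu_{\lambda'}^{\otimes n}$ gives
\begin{gather*}
\log Z_n(\lambda)\ge n(n-1)\int U_{\lambda'}\,\dd\mu_{\lambda'}
-n^2\int V_\lambda\,\dd\mu_{\lambda'}
+n\int\log\frac{|x-t|^\alpha}{\rho_{\lambda'}(x)}\,\dd\mu_{\lambda'}(x).
\end{gather*}
The last integral is finite, and
$V_\lambda=V_{\lambda'}+(\lambda-\lambda')\mathbf 1_{x<t}$. Hence
\begin{gather}\label{lower}
\liminf_{n\to\infty}n^{-2}\log Z_n(\lambda)
\ge-E(\lambda')-(\lambda-\lambda')\Omega(\lambda').
\end{gather}

\emph{Upper bound.} Let $\epsilon>0$, let $\eta$ be the modulus of continuity of
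$U_\lambda$ on $\C$, and let $\sigma_i$ be the uniform probability measure on the circle
$|z-x_i|=\epsilon$. Since
$\int\log|z-z'|\,\dd\sigma_i(z')=\log\max(|z-x_i|,\epsilon)$, the integral
$\iint\log|z-z'|\,\dd\sigma_i\dd\sigma_j$ is at least $\log|x_i-x_j|$ for $i\ne j$, and it
equals $\log\epsilon$ for $i=j$. Lemma~\ref{lem:energy}, applied to
$\nu=\sum_i\sigma_i-n\mu_\lambda$, now gives
\begin{gather*}
\log\Delta(x)^2\le-n\log\epsilon+2n\sum_{i=1}^nU_\lambda(x_i)+2n^2\eta(\epsilon)
-n^2\int U_\lambda\,\dd\mu_\lambda .
\end{gather*}
By \eqref{EL} we have
$n(2U_\lambda-V_\lambda)\le-(n-1)\ell_\lambda+2U_\lambda-V_\lambda$, and therefore
\begin{gather*}
Z_n(\lambda)\le e^{-n^2E(\lambda)+2n^2\eta(\epsilon)}
\left(\frac{e^{\ell_\lambda}}{\epsilon}\int_\R|x-t|^\alpha
e^{2U_\lambda(x)-V_\lambda(x)}\,\dd x\right)^{n}.
\end{gather*}
The integral is finite. Letting $n\to\infty$ and then $\epsilon\to0$, we obtain
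\begin{gather}\label{upper}
\limsup_{n\to\infty}n^{-2}\log Z_n(\lambda)\le-E(\lambda).
\end{gather}

\emph{Conclusion.} With $\lambda'=\lambda$, the bounds \eqref{lower} and \eqref{upper}
show that $n^{-2}\log Z_n(\lambda)\to-E(\lambda)$. With general $\lambda'$, they show
that $E(\lambda)\le E(\lambda')+(\lambda-\lambda')\Omega(\lambda')$. Using this
inequality also with $\lambda$ and $\lambda'$ exchanged, we get
\begin{gather*}
(\lambda-\lambda')\Omega(\lambda)\le E(\lambda)-E(\lambda')
\le(\lambda-\lambda')\Omega(\lambda').
\end{gather*}
Thus $\Omega$ is nonincreasing, and $E(\lambda)-E(0)$ lies between the lower and upper
Riemann sums of $\Omega$ for every partition of $[0,\lambda]$. It follows that
\begin{gather*}
\lim_{n\to\infty}\frac1{n^2}\log\frac{D_n(t,e^{-\lambda n})}{D_n(t,1)}
=E(0)-E(\lambda)=-\int_0^\lambda\Omega(\lambda')\,\dd\lambda',
\end{gather*}
which is the assertion of the theorem.\qed

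\end{document}
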